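\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\Sphere{{\mathbb S}}
\def\mcM{{\mathcal M}}
\def\mcS{{\mathcal S}}
\def\mcC{{\mathcal C}}
\def\stg{{\mathfrak g}}
\def\stnabla{{\bar\nabla}}
\newcommand\lr[2]{{\left\langle #1, #2\right\rangle}}

\newtheorem{theorem}{\sc Theorem\rm}[section]
\newtheorem{lemma}[theorem]{\sc Lemma\rm}
\newtheorem{remark}[theorem]{\sc Remark\rm}

\def\bproof{\noindent{\bf Proof.\;}}
\def\eproof{\hfill$\square$\medskip}

\begin{document}

\title{On nonexistence of smooth timelike maximal cylinders:\\ a proof without gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nguyen and Tian that every closed string in $\RR^{1+2}$ becomes singular in finite time. In place of the orthogonal gauge and the wave equation, it uses the fact that two null vector fields commute. The same fact yields their theorem on three dimensional vacuum spacetimes.
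\end{abstract}

\section{Introduction}

This paper concerns surfaces in the Minkowski spacetime $\RR^{1+2}$ with Lorentzian induced metric and zero mean curvature. They are known as timelike maximal surfaces, or relativistic strings.

An infinite string may stay smooth forever; see for instance Lindblad \cite{Lindblad}. A closed string may not. This was stated in the physics literature (see Hoppe \cite[Section IV]{Hoppe}, who refers to Pron'ko, Razumov and Solov'ev) and was proved for arbitrary immersed initial curves by Nguyen and Tian \cite{NT}. In \cite[Corollary 3.2]{JNO}, Jerrard, Novaga and Orlandi gave a condensed version of the argument. In \cite{Paxton}, Paxton simplified its last step and extended it to non-compact strings.

All three proofs begin by putting the whole surface in the orthogonal gauge of Bellettini, Hoppe, Novaga and Orlandi \cite{BHNO}. One parametrizes the surface by its time slices, solves a transport equation to make the parametrization orthogonal, and uses a conservation law to make it isothermal. One then derives the wave equation and applies d'Alembert's formula. This reduction, which is carried out in \cite{NT,Paxton} and quoted in \cite{JNO}, is most of the work. What remains is a lemma about two arcs of a circle. Our aim is to show that the reduction can be left out.

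Let $(t,x)$ be the standard coordinates of $\RR^{1+2}=\RR\times\RR^2$. By a surface we mean a smooth immersion $F$ of a two dimensional manifold $\mcS$. It \emph{contains} a closed curve $\mcC$ if $\mcC=F\circ c$ for a smooth closed curve $c$ in $\mcS$. It is \emph{regular up to time $T$} if $F$ is a proper map into $[0,T)\times\RR^2$ and $\partial\mcS=F^{-1}(\{t=0\})$. This covers the immersed cylinders $(t,s)\mapsto(t,\gamma(t,s))$, $(t,s)\in[0,T)\times\Sphere^1$, treated in \cite{NT}. It also covers, for every $T>0$, the part $\{0\le t<T\}$ of a properly immersed timelike surface without boundary. We prove:

\begin{theorem}[\cite{NT}]\label{Main1}
Let $\mcC$ be a smooth immersed closed curve in $\{t=0\}$ and $V$ a smooth timelike vector field along $\mcC$. There is a finite $T_*>0$ such that no timelike maximal surface containing $\mcC$ and tangent to $V$ is regular up to time $T_*$. In particular, no smooth properly immersed timelike maximal surface without boundary contains $\mcC$.
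\end{theorem}

The proof is given in Section \ref{Sec:Flat}. We find two points of $\mcC$ at which a null direction of the first family equals one of the second, and follow two null curves from them until they meet. The only outside results used are the existence of flows and the fact that the flow of a vector field preserves every field that commutes with it.

Two ingredients have earlier sources. The choice of the vector $n$ in Section \ref{ssec:Collision} is Paxton's \cite[Lemma 3.2]{Paxton}. The identities of Lemma \ref{Commute} are the invariant form of the classical local description of a string as a sum of two null curves. They are familiar as consequences of the orthogonal gauge (see e.g.\ \cite[Section 4.1]{SV}), and the related view of the null curves as a Chebyshev net goes back to T.~K.~Milnor (Weinstein); see \cite[Chapter 7]{Weinstein}. The simplification consists in reading these identities directly off the definition of mean curvature, and then using them on a single null triangle, with no global coordinates.

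As the method does not parametrize the surface, it also applies when $\mcC$ does not lie in a time slice. We thereby recover the second theorem of \cite{NT}, which was proved there by a blow-up argument for a semilinear wave equation.

\begin{theorem}[\cite{NT}]\label{Main2}
Let $(\mcM,\stg)$ be a geodesically complete, oriented and time-oriented vacuum spacetime of dimension three, with connection $\stnabla$. Let $(V,U,\nu)$ be a smooth orthonormal frame along a closed spacelike curve $\mcC$, with $U$ tangent to $\mcC$ and $V$ future-directed timelike. Suppose that
\begin{equation}
\stg(\stnabla_UU,\nu)^2>\stg(\stnabla_UV,\nu)^2\quad\text{on }\mcC.
\label{Hyp}
\end{equation}
Then no smooth properly immersed timelike maximal surface without boundary contains $\mcC$ and is tangent to $V$.
\end{theorem}

The further hypotheses made in \cite{NT}, namely global hyperbolicity, acausality and embeddedness, are not used. Theorem \ref{Main2} is proved in Section \ref{Sec:Vac}, which is not needed for Theorem \ref{Main1}.

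\section{Closed strings in $\RR^{1+2}$}\label{Sec:Flat}

In this section we prove Theorem \ref{Main1}. We write $\eta$ for the Minkowski metric, $D$ for its flat connection, and $\lr{\cdot}{\cdot}$ for the Euclidean product of $\RR^2$.

\subsection{The equations}\label{ssec:Eqns}

Let $\mcS$ be a timelike maximal surface. Each of its tangent planes contains exactly two null vectors with time component $1$,
\begin{equation}
X=\partial_t+a\quad\text{and}\quad Y=\partial_t+b,\qquad a,b\in\Sphere^1,\quad a\ne b.
\label{XY}
\end{equation}
We may regard $X$ and $Y$ as smooth vector fields on $\mcS$, after passing if necessary to the double cover on which the two vectors are ordered. This preserves properness. A closed spacelike curve lifts to a closed curve, because its direction of travel orders the two vectors.

\begin{lemma}\label{Commute}
We have $D_XY=D_YX=0$. Hence $a$ is constant along the integral curves of $Y$, $b$ is constant along those of $X$, and $[X,Y]=0$.
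\end{lemma}

\bproof
In the null frame $(X,Y)$, the trace of the second fundamental form is $2(D_XY)^\perp/\eta(X,Y)$, where $\perp$ denotes the normal part. So $D_XY$ is tangent to $\mcS$. Since $\eta(Y,Y)=0$, it is orthogonal to $Y$, and is therefore a multiple of $Y$. Since $Y$ has constant time component $1$, the multiple is zero. The same argument applies to $D_YX$.
\eproof

\subsection{Unavoidable collision of the null directions}\label{ssec:Collision}

\noindent{\bf Proof of Theorem \ref{Main1}.}
Let $\mcS$ contain $\mcC$ and be tangent to $V$. The nonzero vector $X-Y=a-b$ spans the horizontal line in each tangent plane. We can thus parametrize $\mcC$ by a periodic curve $c:\RR\to\mcS$ with
\[
c'=X-Y.
\]
Let $T_*$ be the time $c$ takes to go once around $\mcC$. It depends only on the tangent planes along $\mcC$, that is, on $\mcC$ and $V$. Suppose that $\mcS$ is regular up to time $T_*$.

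The set $A=a(c(\RR))\subset\Sphere^1$ is compact and connected, so it is a point, a closed arc or the whole circle. In each case
\[
A=\{z\in\Sphere^1:\lr{z}{n}\ge\lambda\}
\]
for some unit vector $n$ and some real $\lambda$. Shift the parameter so that the maximum of $\lr{x}{n}$ on $\mcC$ is attained at $c(0)$. At this point $\lr{a-b}{n}=0$, so $\lr{b}{n}=\lr{a}{n}\ge\lambda$, which means that $b\in A$. Therefore
\begin{equation}
b(c(0))=a(c(\tau))\quad\text{for some }\tau\in[0,T_*).
\label{Match}
\end{equation}

Let $\Phi_t$ be the flow of $Y$. Along this flow, time increases at unit rate and $x$ moves at unit speed. By properness, $\Phi_t$ is thus defined on $\partial\mcS$ for $0\le t<T_*$. Since $[X,Y]=0$, the flow preserves $X-Y$, and so
\[
\frac{d}{dt}\,\Phi_t(c(t))=Y+d\Phi_t(X-Y)=X.
\]
Hence the point $r=\Phi_\tau(c(\tau))$ lies both on the integral curve of $X$ through $c(0)$ and on the integral curve of $Y$ through $c(\tau)$. Lemma \ref{Commute} and \eqref{Match} give
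\[
b(r)=b(c(0))=a(c(\tau))=a(r),
\]
which contradicts \eqref{XY}.
\eproof

\begin{remark}\rm
Let $U$ be the unit tangent of $\mcC$, and let $\partial_t+\beta$ be tangent to $\mcS$ and normal to $\mcC$. Then $a$ and $b$ are $\beta\pm\sqrt{1-|\beta|^2}\,U$, so that
\[
T_*=\frac12\int_\mcC\frac{d\ell}{\sqrt{1-|\beta|^2}},
\]
where $\ell$ is arclength. This is the same bound that d'Alembert's formula gives. The factor $\frac12$ is optimal: the circles of radius $\sin(t+\epsilon)$ sweep out a maximal surface which has $T_*=\pi$ and is regular up to time $\pi-\epsilon$.
\end{remark}

\section{Closed strings in general vacuum spacetimes}\label{Sec:Vac}

We now turn to Theorem \ref{Main2}. We first record a global consequence of Lemma \ref{Commute}, which was obtained from d'Alembert's formula in \cite[Theorem 3.1]{JNO} and \cite[Lemma 3.1]{Paxton}.

\subsection{Disjointness of the null directions}

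\begin{lemma}\label{Disjoint}
Let $\mcS$ be a connected, properly immersed timelike maximal surface without boundary in $\RR^{1+2}$, with $X$ and $Y$ as in Section \ref{ssec:Eqns}. Then $a(p)\ne b(q)$ for all $p,q\in\mcS$.
\end{lemma}

\bproof
The fields $X$ and $Y$ have Euclidean length $\sqrt2$, so they are complete by properness. As they commute, their flows define an action of $\RR^2$ on $\mcS$. The orbits are open because $X$ and $Y$ are independent, so there is only one orbit. Hence the integral curve of $Y$ through $p$ meets the integral curve of $X$ through $q$ at some point $r$, and $a(p)=a(r)\ne b(r)=b(q)$.
\eproof

\begin{remark}\rm
This also gives Paxton's theorem \cite{Paxton} that such a surface is embedded. Suppose that $p\ne q$ have the same image. We can reach $q$ from $p$ by flowing for a time $u$ along $X$ and a time $v$ along $Y$, and $u+v=0$ because $t(p)=t(q)$. So $p$ and $q$ bound an arc of an integral curve of $X-Y$. Define $A$ and $n$ for this arc as in Section \ref{ssec:Collision}. By Rolle's theorem, $\lr{a-b}{n}=0$ at some point of the arc. There $b\in A$, contrary to Lemma \ref{Disjoint}.
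\end{remark}

\subsection{A holonomy argument}

\noindent{\bf Proof of Theorem \ref{Main2}.}
Suppose that such a surface exists. A Ricci-flat metric in dimension three is flat, and a geodesically complete, simply connected, flat Lorentzian manifold is isometric to Minkowski spacetime \cite[Chapter 8]{ONeill}. So the universal cover of $\mcM$ is $\RR^{1+2}$, and the surface pulls back to a properly immersed timelike maximal surface there.

Parametrize $\mcC$ by arclength $s$, with period $L$, and lift it and its frame to the cover. Let $a(s),b(s)\in\Sphere^1$ be the directions of the null vectors $V+U$ and $V-U$. By Lemma \ref{Disjoint}, applied to the component containing the lift,
\begin{equation}
a(\RR)\cap b(\RR)=\emptyset.
\label{Empty}
\end{equation}
The deck transformation that shifts the lift by one period has linear part in $SO^+(1,2)\cong PSL(2,\RR)$. It acts on the circle of null directions by a M\"obius map $m$, and
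\begin{equation}
a(s+L)=m(a(s)),\qquad b(s+L)=m(b(s)).
\label{Hol}
\end{equation}

We claim that $a$ and $b$ turn in the same sense, with nowhere vanishing speed. Write $V=V^0\partial_t+w$ with $V^0>|w|$. For a null field $N=f(\partial_t+e)$ with $f>0$ and $e=(\cos\theta,\sin\theta)$, the determinant
\[
\det(V,N,N')=f^2\big(V^0-\lr{w}{e}\big)\,\theta'
\]
has the sign of $\theta'$. For $N=V\pm U$ it equals
\[
\det(V,U,\nu)\,\big[\eta(U',\nu)\pm\eta(V',\nu)\big].
\]
By \eqref{Hyp}, the product of these two numbers is positive, which proves the claim.

By the claim and \eqref{Empty}, each of $a$ and $b$ is injective and traces an open arc with two distinct endpoints. By \eqref{Hol}, $m$ fixes these endpoints and moves $a(0)$ and $b(0)$. An element of $PSL(2,\RR)$ that fixes two points of the circle and is not the identity is conjugate to a dilation of $\RR\cup\{\infty\}$. Under its iteration, all points that are not fixed converge to one and the same point. Hence $a(s)$ and $b(s)$ have the same limit as $s\to+\infty$. By the claim they approach it from the same side, so their images overlap. This contradicts \eqref{Empty}.
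\eproof

\end{document}
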